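\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\al}{{\alpha}}
\newcommand{\tQ}{{\widetilde{Q}}}
\DeclareMathOperator{\lt}{lt}

\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of polynomiality for $Q$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedem \cite{Ke} realized the $Q$-system of a simply-laced simple Lie
algebra inside a cluster algebra, and showed that its cluster variables
become polynomials under the Kirillov-Reshetikhin boundary condition.
Earlier proofs of this fact rest on the representation theory of quantum
affine algebras or on the Laurent phenomenon. We prove it by one short
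induction which needs neither. The recursion supplies a congruence, and
leading terms for a weighted degree supply the coprimality needed to use
it. The argument extends to all simple Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

The $Q$-system of a simple Lie algebra $\g$ of rank $r$ is a recursion in
$k$ for commuting variables $Q_{\al,k}$, where $\al\in I_r=\{1,\dots,r\}$
and $k\geq0$. It goes back to the work of Kirillov and Reshetikhin on
generalized Heisenberg spin chains \cite{KR}.

Every step of the recursion requires a division. Yet if $Q_{\al,0}=1$ for
all $\al$, the solutions are polynomials in $Q_{1,1},\dots,Q_{r,1}$. This
property is needed in the proof of the combinatorial Kirillov-Reshetikhin
conjecture \cite{DFK}. For simply-laced $\g$, Kedem identified the steps
of the recursion with cluster mutations, and stated polynomiality as a
\emph{strong Laurent phenomenon} \cite[Theorem 3.12]{Ke}. Her proof uses
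representation theory, and she pointed out that no general derivation from
the recursion itself was known. Di Francesco and Kedem later deduced the
property from the Laurent phenomenon \cite{DFK2}.

This note gives a proof from the recursion alone. The only external facts
it uses are unique factorization of polynomials and the elementary formula
\eqref{weights} for the sum of the positive coroots. The idea is that
$Q_{\al,k}$ has leading term $Q_{\al,1}^k$ for a suitable grading, so that
solutions attached to different nodes of the Dynkin diagram are
automatically coprime.

Section 2 fixes notation and reviews the earlier proofs. Section 3 begins
with Lemma \ref{key}, which contains the whole polynomiality argument. We
then verify the cluster algebra formulation and obtain Kedem's theorem as
Theorem \ref{main}. A last subsection, which that theorem does not need,
treats the non-simply laced algebras.

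\section{Background}

\subsection{$Q$-systems}
Let $C$ be the Cartan matrix of $\g$, with
$C_{ij}=2(\al_i,\al_j)/(\al_i,\al_i)$, and write $\beta\sim\al$ for
adjacent nodes of the Dynkin diagram. Until Section \ref{nsl}, $\g$ is
simply-laced and
$$
P_{\al,k}=\prod_{\beta\sim\al}Q_{\beta,k},
$$
an empty product being $1$. The $Q$-system consists of the equations
\begin{equation}\label{Q}
Q_{\al,k+1}Q_{\al,k-1}=Q_{\al,k}^2-P_{\al,k}
\qquad(\al\in I_r,\ k\geq1)
\end{equation}
and the boundary condition
\begin{equation}\label{init}
Q_{\al,0}=1,\qquad Q_{\al,1}=t_\al,
\end{equation}
where $t_1,\dots,t_r$ are indeterminates. We call \eqref{Q} the equation
at $(\al,k)$. For $\mathfrak{sl}_3$, for instance, $Q_{1,2}=t_1^2-t_2$ and
$$
Q_{1,3}=\frac{(t_1^2-t_2)^2-(t_2^2-t_1)}{t_1}=t_1^3-2t_1t_2+1.
$$

\subsection{Earlier proofs of polynomiality}
Nakajima \cite{Nakajima} and Hernandez \cite{Hernandez} proved that the
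characters of the Kirillov-Reshetikhin modules satisfy the $Q$-system.
Since the characters with $k=1$ generate the character ring of $\g$,
polynomiality follows. This is the route taken in \cite{DFK,Ke}.

The simplest earlier proof that we know is that of \cite{DFK2}. It starts
from the theorem of Fomin and Zelevinsky that every cluster variable is a
Laurent polynomial in every cluster \cite{FZ}. A comparison of the
expansions in different clusters shows that negative powers of $Q_{\al,1}$
come with a factor $Q_{\al,0}^2-P_{\al,0}$, which vanishes under
\eqref{init}. Zabolotskii \cite{Zab} has recently used the same mechanism
for specializations to $\pm1$ on arbitrary quivers. This route reaches all
cluster variables. Its main work lies in the Laurent phenomenon, whose
proof is an induction over mutation sequences with a changing initial
seed.

There is also a tradition of direct proofs for individual recurrences.
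One shows that the next numerator, multiplied by some earlier terms, is
divisible by the next denominator, and then removes the multiplier by
coprimality. This is how integrality of the Somos-4 sequence was proved
\cite{Gale,Malouf}, and a cancellation of the same kind is one step in
\cite{FZ}. Mase \cite{Mase} treats the Hirota-Miwa equation in this way,
obtaining coprimality by proving that the iterates are irreducible Laurent
polynomials. See \cite{KMT} for irreducibility in the discrete Toda
equation.

We borrow this pattern. The leading term $t_\al^k$ is also expected, since
it reflects the highest weight $k\omega_\al$ of a Kirillov-Reshetikhin
module. What we have not found in the literature is the use of this term
to settle coprimality. It lets the induction run in the polynomial ring
itself, with no generic initial data, change of seed or irreducibility
statement.

\section{Polynomiality from the recursion}

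\subsection{Leading terms}
Let $d_\al$ be the coefficient of the simple coroot labeled $\al$ in the
sum of all positive coroots. It is a positive integer. Every simple root
takes the value $2$ on this sum (see \cite[\S10.2]{Hum}, applied to the
dual root system), so
\begin{equation}\label{weights}
\sum_\beta d_\beta C_{\beta\al}=2\qquad(\al\in I_r).
\end{equation}
For simply-laced $\g$ this reads $2d_\al-\sum_{\beta\sim\al}d_\beta=2$.

Grade $R=\Z[t_1,\dots,t_r]$ by $\deg t_\al=d_\al$. For $f\neq0$, let
$\lt(f)$ be the homogeneous component of $f$ of highest degree, so that
$\lt(fg)=\lt(f)\lt(g)$. \emph{If $\lt(f)$ and $\lt(g)$ are coprime, then
so are $f$ and $g$.} Indeed, a common divisor $h$ has $\lt(h)=\pm1$, and
hence $h=\pm1$ because the weights are positive.

\begin{lemma}\label{key}
The recursion \eqref{Q}, \eqref{init} never divides by zero. For all
$\al\in I_r$ and $k\geq0$,
$$
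Q_{\al,k}\in\Z[t_1,\dots,t_r]\qquad\text{and}\qquad
\lt(Q_{\al,k})=t_\al^k.
$$
\end{lemma}

\begin{proof}
The claim holds for the initial values. Let $k\geq0$, assume it for all
$Q_{\beta,j}$ with $j\leq k+1$, and put $N=Q_{\al,k+1}^2-P_{\al,k+1}$. By
\eqref{weights}, the degree of the first term exceeds that of the second
by $2(k+1)$, so $\lt(N)=t_\al^{2k+2}$. It suffices to show that
$Q_{\al,k}$ divides $N$, for then $Q_{\al,k+2}=N/Q_{\al,k}$ lies in $R$
and has leading term $t_\al^{k+2}$.

For $k=0$ there is nothing to show. For $k\geq1$ we have, modulo
$Q_{\al,k}$,
\begin{align}
P_{\al,k-1}&\equiv Q_{\al,k-1}^2,\label{c1}\\
Q_{\al,k-1}Q_{\al,k+1}&\equiv -P_{\al,k},\label{c2}\\
P_{\al,k-1}P_{\al,k+1}&\equiv P_{\al,k}^2.\label{c3}
\end{align}
The first is the equation at $(\al,k-1)$, or reads $1\equiv1$ if $k=1$.
The second is the equation at $(\al,k)$. The third is the product of the
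equations at $(\beta,k)$ over $\beta\sim\al$, since $Q_{\al,k}$ divides
each $P_{\beta,k}$. Therefore
$$
P_{\al,k-1}N\equiv(Q_{\al,k-1}Q_{\al,k+1})^2-P_{\al,k-1}P_{\al,k+1}
\equiv P_{\al,k}^2-P_{\al,k}^2=0.
$$
But $Q_{\al,k}$ and $P_{\al,k-1}$ are coprime, because their leading terms
are $t_\al^k$ and $\prod_{\beta\sim\al}t_\beta^{k-1}$. By unique
factorization, $Q_{\al,k}$ divides $N$.
\end{proof}

\subsection{The cluster algebra of the $Q$-system}
It remains to translate Lemma \ref{key} into the language of cluster
algebras. The construction in this subsection is Kedem's \cite{Ke}. We
include a short verification.

A seed $(\bx,B)$ consists of algebraically independent variables
$x_1,\dots,x_n$ and a skew-symmetric integer $n\times n$ matrix. The
mutation $\mu_l$ of \cite{FZ} replaces $x_l$ by
$$
x_l^{-1}\Big(\prod_{B_{jl}>0}x_j^{B_{jl}}
+\prod_{B_{jl}<0}x_j^{-B_{jl}}\Big),
$$
negates row and column $l$ of $B$, and adds
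$\frac12(|B_{il}|B_{lj}+B_{il}|B_{lj}|)$ to every other entry $B_{ij}$.

Take $2r$ indeterminates $\tQ_{\al,0},\tQ_{\al,1}$, and define
$\tQ_{\al,j}$ for all $j\in\Z$ by the normalized $Q$-system
\begin{equation}\label{tQ}
\tQ_{\al,j+1}\tQ_{\al,j-1}
=\tQ_{\al,j}^2+\prod_{\beta\sim\al}\tQ_{\beta,j}.
\end{equation}
These rational functions are subtraction-free, hence well defined and
nonzero. Write $\tQ_j=(\tQ_{1,j},\dots,\tQ_{r,j})$.

\begin{defn}
For $k\in\Z$, the nodes $k$ and $k'$ carry, respectively, the seeds
$$
\big((\tQ_{2k},\tQ_{2k+1}),B\big),\quad
\big((\tQ_{2k+2},\tQ_{2k+1}),-B\big),\qquad
B=\begin{pmatrix}0&-C\\ C&0\end{pmatrix}.
$$
\end{defn}

\begin{lemma}\label{mut}
The mutations $\mu_1,\dots,\mu_r$, applied once each in any order, lead
from node $k$ to node $k'$. Likewise $\mu_{r+1},\dots,\mu_{2r}$ lead from
$k'$ to $k+1$. Each of these mutations replaces some $\tQ_{\al,j-1}$ by
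$\tQ_{\al,j+1}$ according to \eqref{tQ}.
\end{lemma}

\begin{proof}
As the upper left block is zero, a mutation $\mu_\al$ with $\al\leq r$
negates row and column $\al$ and fixes all other rows and columns of index
at most $r$. So in any order, $\mu_\al$ replaces $x_\al$ by
$x_\al^{-1}(x_{r+\al}^2+\prod_{\beta\sim\al}x_{r+\beta})$, which is
\eqref{tQ}. After all $r$ mutations, the off-diagonal blocks have changed
sign, and the lower right block is $\frac12(C|C|-|C|C)$, where $|C|$ is
the entrywise absolute value. This is zero because $|C|=4I-C$. The step
from $k'$ to $k+1$ is the same, since exchanging the two halves of the
index set turns $-B$ into $B$.
\end{proof}

\subsection{Strong Laurent phenomenon}
Fix nonzero complex numbers $\epsilon_\al$ with
\begin{equation}\label{eps}
\prod_{\beta\sim\al}\epsilon_\beta=-\epsilon_\al^2\qquad(\al\in I_r).
\end{equation}
By \eqref{weights} we may take $\epsilon_\al=(\sqrt{-1})^{d_\al}$, which is
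the choice made in \cite{Ke}. The boundary condition \eqref{init}
corresponds to the limit $\tQ_{\al,0}\to\epsilon_\al$. We say that a
rational function \emph{has a limit} if it can be written with a
denominator which does not vanish identically under this substitution.

\begin{thm}[{\cite[Theorem 3.12]{Ke}}]\label{main}
As $\tQ_{\beta,0}\to\epsilon_\beta$ for all $\beta\in I_r$, every
$\tQ_{\al,j}$ with $j\geq0$ has a limit, namely
$$
\epsilon_\al\,Q_{\al,j}(t_1,\dots,t_r),\qquad
t_\beta=\epsilon_\beta^{-1}\tQ_{\beta,1}.
$$
In particular, the cluster variables at all nodes $k>0$ become polynomials
in the cluster variables $\tQ_{1,1},\dots,\tQ_{r,1}$ of node $0$. The same
holds at all intermediate nodes reached from node $0$ by the mutations of
Lemma \ref{mut}.
\end{thm}

\begin{proof}
By \eqref{eps}, the functions $\epsilon_\al Q_{\al,j}$ satisfy \eqref{tQ}
for $j\geq1$, and for $j=0,1$ they are the limits of $\tQ_{\al,j}$. By
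Lemma \ref{key} they are nonzero polynomials. Hence, by induction on $j$,
the denominator of
$$
\tQ_{\al,j+1}=\Big(\tQ_{\al,j}^2+\prod_{\beta\sim\al}\tQ_{\beta,j}\Big)
\Big/\tQ_{\al,j-1}
$$
has a nonzero limit, and the quotient has the limit
$\epsilon_\al Q_{\al,j+1}$. By Lemma \ref{mut}, this accounts for all
cluster variables at the nodes in question.
\end{proof}

\subsection{Non-simply laced algebras}\label{nsl}
The polynomiality lemma in \cite[Lemma 2.4]{Ke} is stated for every simple
$\g$, and the same induction gives that generality. Let $\ell_\al$ be the
squared length of the simple root labeled $\al$, scaled so that the
smallest is $1$. The $Q$-system \cite{KR,HKOTY} is again \eqref{Q},
\eqref{init}, now with $P_{\al,k}=\prod_{\beta\sim\al}F^{\al\beta}_k$,
where, for $m\in\{1,2,3\}$,
\begin{align*}
F^{\al\beta}_k&=Q_{\beta,mk}
&&\text{if }\ell_\al=m\ell_\beta,\\
F^{\al\beta}_{mn+s}&=Q_{\beta,n}^{m-s}\,Q_{\beta,n+1}^{s}
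\quad(0\leq s\leq m)
&&\text{if }\ell_\beta=m\ell_\al.
\end{align*}
Thus, for $\beta\sim\al$,
\begin{equation}\label{occurs}
Q_{\beta,j}\text{ occurs in }P_{\al,k}
\quad\Longleftrightarrow\quad|j\ell_\beta-k\ell_\al|<\ell_\beta.
\end{equation}

\begin{thm}
Lemma \ref{key} holds for every simple Lie algebra $\g$.
\end{thm}

\begin{proof}
Construct the $Q_{\beta,j}$ in increasing order of $(j-1)\ell_\beta$. By
\eqref{occurs}, the equation at $(\beta,j)$ expresses $Q_{\beta,j+1}$
through strictly earlier variables. When we reach $Q_{\al,k+2}$, each
equation at $(\beta,j)$ with $j\ell_\beta<(k+1)\ell_\al$ is therefore an
identity among polynomials with the asserted leading terms.

For $j\leq k+1$ we have
$\lt(P_{\al,j})=\prod_{\beta\sim\al}t_\beta^{-jC_{\beta\al}}$. So the
degree comparison by \eqref{weights} and the coprimality in the proof of
Lemma \ref{key} are unchanged, as are \eqref{c1} and \eqref{c2}. To obtain
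\eqref{c3}, fix $k\geq1$ and $\beta\sim\al$, and write
$F_k=F_k^{\al\beta}$. We check that $F_{k-1}F_{k+1}\equiv F_k^2$ modulo
$Q_{\al,k}$.

Suppose $\ell_\beta=m\ell_\al$. If $m\nmid k$, the two sides are equal. If
$k=mn$, the equation at $(\beta,n)$ gives
$F_k^2-F_{k-1}F_{k+1}=Q_{\beta,n}^{2m-2}P_{\beta,n}$, and $Q_{\al,k}$
divides $P_{\beta,n}$.

Suppose $\ell_\al=m\ell_\beta$. For $|j-mk|<m$, \eqref{occurs} shows that
$Q_{\al,k}$ divides $P_{\beta,j}$, so
$Q_{\beta,j-1}Q_{\beta,j+1}\equiv Q_{\beta,j}^2$. The polynomials
$Q_{\beta,mk-m},\dots,Q_{\beta,mk+m}$ are coprime to $Q_{\al,k}$ by their
leading terms. Hence they are invertible in the total ring of fractions of
$R/(Q_{\al,k})$, and form a geometric progression there. The product of
its end terms is the square of its middle term, which is the required
congruence.
\end{proof}

\section{Conclusions}

Polynomiality of the $Q$-system follows from the three congruences
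\eqref{c1}--\eqref{c3} and the leading terms $t_\al^k$. The boundary
condition starts the induction, and the finite type of $C$ provides the
positive weights. Besides Kedem's theorem, the argument gives integer
coefficients and the coprimality of $Q_{\al,k}$ and $Q_{\beta,j}$ whenever
$\al\neq\beta$.

The remarks following \cite[Theorem 3.12]{Ke} mention extensions to the
nodes $k<0$ and to the other branches of the cluster tree. These are not
part of that theorem, and we have not reproved them. Some cluster
variables there vanish in the limit, $\tQ_{\al,-1}$ for example, so our
leading term argument does not apply as it stands. For those nodes we
refer to \cite{DFK2}.

\begin{thebibliography}{99}

\bibitem{DFK}
P.~Di~Francesco and R.~Kedem.
\newblock Proof of the combinatorial Kirillov-Reshetikhin conjecture.
\newblock {\em Int. Math. Res. Not.}, 2008. arXiv:0710.4415.

\bibitem{DFK2}
P.~Di~Francesco and R.~Kedem.
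\newblock $Q$-systems as cluster algebras II: Cartan matrix of finite type
and the polynomial property.
\newblock {\em Lett. Math. Phys.}, 89:183--216, 2009. arXiv:0803.0362.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky.
\newblock Cluster algebras. I. Foundations.
\newblock {\em J. Amer. Math. Soc.}, 15(2):497--529, 2002.

\bibitem{Gale}
D.~Gale.
\newblock The strange and surprising saga of the Somos sequences.
\newblock {\em Math. Intelligencer}, 13(1):40--42, 1991.

\bibitem{HKOTY}
G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, and Y.~Yamada.
\newblock Remarks on fermionic formula.
\newblock {\em Contemp. Math.}, 248:243--291, 1999.

\bibitem{Hernandez}
D.~Hernandez.
\newblock The Kirillov-Reshetikhin conjecture and solutions of
$T$-systems.
\newblock {\em J. Reine Angew. Math.}, 596:63--87, 2006.

\bibitem{Hum}
J.~E. Humphreys.
\newblock {\em Introduction to Lie Algebras and Representation Theory}.
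\newblock Springer, 1972.

\bibitem{KMT}
M.~Kanki, J.~Mada, and T.~Tokihiro.
\newblock Integrability criterion in terms of coprime property for the
discrete Toda equation.
\newblock arXiv:1412.1167.

\bibitem{Ke}
R.~Kedem.
\newblock $Q$-systems as cluster algebras.
\newblock {\em J. Phys. A}, 41:194011, 2008. arXiv:0712.2695.

\bibitem{KR}
A.~N. Kirillov and N.~Yu. Reshetikhin.
\newblock Representations of Yangians and multiplicities of the inclusion
of the irreducible components of the tensor product of representations of
simple Lie algebras.
\newblock {\em Zap. Nauchn. Sem. LOMI}, 160:211--221, 1987.

\bibitem{Malouf}
J.~L. Malouf.
\newblock An integer sequence from a rational recursion.
\newblock {\em Discrete Math.}, 110:257--261, 1992.

\bibitem{Mase}
T.~Mase.
\newblock Investigation into the role of the Laurent property in
integrability.
\newblock arXiv:1505.01722.

\bibitem{Nakajima}
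H.~Nakajima.
\newblock $t$-analogs of $q$-characters of Kirillov-Reshetikhin modules of
quantum affine algebras.
\newblock {\em Represent. Theory}, 7:259--274, 2003.

\bibitem{Zab}
A.~Zabolotskii.
\newblock Beyond the Laurent phenomenon.
\newblock arXiv:2603.29073, 2026.

\end{thebibliography}

\end{document}
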